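\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{rem*}{Remark}
\newtheorem*{grem}{General remarks}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathbb E}\newcommand{\bN}{\mathbf N}
\newcommand{\1}{\mathbf 1}\newcommand{\bu}{\mathbf u}
\newcommand{\ba}{\mathbf a}\newcommand{\fo}{\mathfrak o}
\newcommand{\fO}{\mathfrak O}\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}\newcommand{\fe}{\mathfrak e}
\newcommand{\fd}{\mathfrak d}\newcommand{\fK}{\mathfrak K}
\newcommand{\fS}{\mathfrak S}\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}\newcommand{\cU}{\mathcal U}
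\newcommand{\cX}{\mathcal X}\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Norm forms and nilsequences]{Optimal bounds for the correlation\\
of norm forms with nilsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of magnitude of the largest correlation between
nilsequences and the $W$-tricked square-free representation function of a
norm form of degree $n$. The estimate holds in all intervals of length
$N^{1-2/(n+1)+\eps}$, and it becomes a power saving when the $W$-trick is
replaced by a truncated singular series. We also obtain power savings for the
Gowers norms and linear correlations of these functions over any number field.
\end{abstract}
\maketitle

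\section{Introduction}
Let $k$ be a number field of degree $d$ with ring of integers $\fo$. We use a
fixed basis to identify $\fo$ with $\ZZ^d$ and $k_\RR=k\otimes\RR$ with
$\RR^d$, and write $|\cdot|$ for the sup norm. Given finite extensions
$K_1,\dots,K_r$ of $k$ and pairwise non-proportional non-zero linear forms
$f_1,\dots,f_r\in\fo[u_1,\dots,u_s]$, consider the system
\begin{equation}\label{system}
0\ne N_{K_i/k}(x_i)=f_i(\bu),\qquad(1\le i\le r).
\end{equation}
For $k=\QQ$, Browning and Matthiesen \cite{bm} counted its integral solutions
asymptotically. Matthiesen \cite{M} did the same with the $f_i(\bu)$ required
to be square-free, which is the input needed for a fibration theorem of Harpaz
and Wittenberg \cite{HW}. The main result of that paper,
\cite[Theorem 1.4]{M}, bounds the correlation of a $W$-tricked representation
function with nilsequences by $(\log\log\log N)^{-E}$.

Our principal aim is to find the true size of this correlation, and to do so
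in short intervals; this is Theorem \ref{t:main} below. We also strengthen the
two applications given in \cite{M}, and we state these first. Weak
approximation holds with a polynomial bound on the height.

\begin{theorem}\label{t:WA}
There is a constant $C$, depending on the $K_i$ and $f_i$, with the following
property. Let $S$ be a finite set of rational primes containing all $p\le C$.
Let $\bu\in\fo^s$ be such that each $f_i(\bu)$ is non-zero, a local norm from
$K_i$ at the infinite places, and a local integral norm at the places above
$S$. Let $q\in\NN$ be composed of primes from $S$ and let $0<\eps<1$. If
$T\ge C'(q/\eps)^C$, where $C'$ may also depend on $S$ and $\bu$, then there is
$\bu'\in\fo^s$ such that
\begin{enumerate}
\item $\bu'\equiv\bu\pmod q$ and $|\bu'/T-\bu|<\eps$;
\item each $f_i(\bu')$ is square-free outside $S$ and is the norm of a
non-zero integer of $K_i$.
\end{enumerate}
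\end{theorem}

This follows from an asymptotic formula, for which we need some notation. Let
$K/k$ have degree $n$, let $\fO$ be the ring of integers of $K$, put
$\bN=N_{K/k}$, and let $\cU$ be the group of units with $\bN u=1$. The
absolute norm of an ideal $\fq\subset\fo$ is written $|\fq|$.

\begin{definition}
For $0\ne m\in\fo$ let $R(m)$ be the number of $\cU$-orbits of $x\in\fO$ with
$\bN x=m$, and let $R(0)=0$. For any set $S$ of primes of $k$, finite or not,
put $R^*_S=\chi R$, where $\chi(m)=1$ if $\fp^2\nmid m$ for all $\fp\notin S$,
and $\chi(m)=0$ otherwise.
\end{definition}

Let $\sigma_\fp$ be the density on $\fo_\fp$ of the image under $\bN$ of Haar
probability measure on $\fO_\fp=\fO\otimes_\fo\fo_\fp$. Put
$\sigma_\fp^*=\sigma_\fp$ if $\fp\in S$, and
$\sigma_\fp^*(m)=\sigma_\fp(m)\1_{\fp^2\nmid m}$ otherwise. Let $\sigma_\infty$
be the density on $k_\RR$ of the image of Lebesgue measure on
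$K_\RR^\times/\cU$, where $\fO$ and $\fo$ have covolume $1$. An index $i$ will
refer to the field $K_i$.

\begin{theorem}\label{t:count}
Let $R_i^*$ be the function attached to $K_i/k$ and an arbitrary set $S_i$.
There is $c>0$, depending only on $r$, $s$ and the degrees $[K_i:\QQ]$, such
that
\[
\sum_{\substack{\bu\in\fo^s\cap T\fK\\ \bu\equiv\ba\ (q)}}
\prod_{i=1}^rR_i^*(f_i(\bu))
=\beta_\infty\prod_\fp\beta_\fp\cdot T^{sd}+O(T^{sd-c}),
\]
uniformly for $T\ge1$, convex $\fK\subset[-1,1]^{sd}$, $q\in\NN$ and
$\ba\in\fo^s$. Here
\[
\beta_\infty=\int_\fK\prod_i\sigma_{i,\infty}(f_i(\bu))\,d\bu,\qquad
\beta_\fp=\int_{\ba+q\fo_\fp^s}\prod_i\sigma^*_{i,\fp}(f_i(\bu))\,d\bu,
\]
and the product converges absolutely.
\end{theorem}

\begin{rem*}
The error term in \cite{bm,M} is $o(T^s)$, with $k=\QQ$. For four binary forms
and sums of two squares, a power of $\log T$ was saved in \cite{HB,BB}. The
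circle method handles general $k$ when there are many variables \cite{SS}, and
Kai \cite{Kai} has treated the analogous problem for prime elements. Note that
we keep the square-free condition inside the integral $\beta_\fp$, unlike the
formula displayed in \cite[Theorem 1.3]{M}.
\end{rem*}

We now turn to nilsequences, for which we take $k=\QQ$ and $n\ge2$. We use the
terminology of \cite{GT1} and fix $m_G,\ell\ge1$. For $M\ge2$, a
\emph{nilsequence of complexity at most $M$} is a sequence
$\phi(m)=F(g(m)\Gamma)$, where $G/\Gamma$ has dimension at most $m_G$, a
filtration $G_\bullet$ of degree at most $\ell$ and an adapted $M$-rational
Mal'cev basis, and where $g\in\mathrm{poly}(\ZZ,G_\bullet)$, $|F|\le1$ and
$\|F\|_{\rm Lip}\le M$.

Let $w\ge2$, let $W\in\NN$ be divisible by all primes $p\le w$, and let
$A\in\ZZ$ satisfy
\begin{equation}\label{adm}
v_p(W)>v_p(A)+2v_p(n)\quad\text{for all }p\mid W.
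\end{equation}
On an interval $I$ not containing $0$, the expected mean of $R_S^*$ on the
class of $A$ is
\[
\mu_{W,A}=\kappa\,\frac{\varrho(W,A)}{W^{n-1}}
\prod_{p\nmid W,\ p\notin S}\Big(1-\frac{\varrho(p^2,0)}{p^{2n}}\Big),
\]
where $\kappa$ is the constant value of $\sigma_\infty$ on $I$ and
$\varrho(q,A)=\#\{x\in\fO/q\fO:\bN x\equiv A\}$. The following is our main
result.

\begin{theorem}\label{t:main}
Fix $\vartheta>1-\frac2{n+1}$. There is $c>0$ such that the following holds.
Let $I$ be an interval in $[1,N]$ or $[-N,-1]$ with $|I|\ge N^\vartheta$, let
$w,W,A$ be as above, and suppose that $WM\le N^c$. Then every nilsequence
$\phi$ of complexity at most $M$ satisfies
\begin{equation}\label{main}
\bigg|\frac W{|I|}\sum_{m:\,Wm+A\in I}
\big(R_S^*(Wm+A)-\mu_{W,A}\big)\phi(m)\bigg|
\ll\mu_{W,A}\,\frac{\log(wM)}{w\log w}.
\end{equation}
This is optimal for every $K$ and $S$: if $w$ is sufficiently large, $W$ has no
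prime factor above $w$, and $8\le M\le e^w$, then some nilsequence on $\RR/\ZZ$
of complexity at most $M$ satisfies \eqref{main} with $\gg$ in place of $\ll$.
\end{theorem}

The modulus and residues of \cite[Theorem 1.4]{M} satisfy \eqref{adm} for large
$N$, with $w=\log\log N$. For bounded complexity the correct saving there is
therefore exactly $1/\log\log N$, and the dependence on the complexity is
logarithmic rather than polynomial. Since $w\ll\log N$, a power saving requires
a better approximation than a constant. Let $\Sigma_\fq(m)$ be the product over
all $\fp$ of the mean of $\sigma_\fp^*$ on $m+\fq\fo_\fp$, and define the
truncated singular series
\[
R_Q^\sharp(m)=\1_{m\ne0}\,\sigma_\infty(m)
\sum_{|\fq|\le Q}\ \sum_{\fe\mid\fq}\mu(\fq/\fe)\Sigma_\fe(m).
\]

\begin{theorem}\label{t:power}
Let $k=\QQ$, and let $\vartheta$ and $I$ be as in Theorem \ref{t:main}. Let
$Q=N^{c}$, where $c>0$ is fixed and sufficiently small in terms of
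$n,\vartheta,m_G,\ell$. Then every nilsequence $\phi$ of complexity at most $Q$
satisfies
\[
\sum_{m\in I}(R_S^*-R_Q^\sharp)(m)\phi(m)\ll|I|Q^{-1/2}.
\]
\end{theorem}

The inverse theorems \cite{GTZ,LSS} lose too much to turn such an estimate into
Theorem \ref{t:count}, so we bound the Gowers norms directly. For
$f:\fo\to\mathbb C$ supported on $|m|\le N$, put
\[
\Delta_hf(m)=f(m)\overline{f(m+h)},\qquad
\|f\|_{U^\ell}^{2^\ell}=N^{-d(\ell+1)}\sum_{m,h_1,\dots,h_\ell\in\fo}
\Delta_{h_1}\cdots\Delta_{h_\ell}f(m).
\]

\begin{theorem}\label{t:gowers}
Let $K/k$ be arbitrary and $\ell\ge2$. There is $c=c(d,n,\ell)>0$ such that
$\|(R_S^*-R_Q^\sharp)\1_\Omega\|_{U^\ell}\ll Q^{-c}$ for all convex
$\Omega\subset[-N,N]^d$ and all $1\le Q\le N^c$.
\end{theorem}

\begin{grem}
The exponent $1-\frac2{n+1}$ is that of Landau's theorem \cite{La} on the mean
value of $R$. For $n=2$ it equals the exponent $\frac13$ obtained for the
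divisor function by Matom\"aki, Shao, Tao and Ter\"av\"ainen \cite{MSTT}, who
cut a neighbourhood of a hyperbola into progressions. Sections
\ref{s:AP}--\ref{s:proof} develop a version of their idea for norm
hypersurfaces of any dimension, within the scheme of \cite{GT2,bm,M}. The main
new step is Proposition \ref{p:equi}.

Section \ref{s:gowers} does not use nilsequences. There we insert a small prime
factor, in the spirit of the Daboussi--K\'atai argument \cite{Ka}, and then
lower the degree of the Gowers norm, as Peluse and Prendiville \cite{PP} do for
polynomial progressions.

We do not claim that the range of $\vartheta$ or the exponents $c$ are optimal,
and we do not prove Theorem \ref{t:gowers} in intervals as short as those of
Theorem \ref{t:main}. Below, $c$ denotes a small positive constant that may
change from line to line, and $\EE$ denotes an average. Implied constants may
depend on the fields, the forms and the fixed parameters, but not on $S$.
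Exponents depend on the fields only through their degrees.
\end{grem}

\section{Local factors and the deduction of Theorem \ref{t:WA}}

By Dirichlet's unit theorem, $\bN:K_\RR^\times/\cU\to k_\RR^\times$ has compact
kernel. It sends the Haar measure $dx/|N_{K/\QQ}x|$ to a Haar measure on its
image. Hence $\sigma_\infty$ is a constant multiple of the indicator function
of an open convex cone $\mathcal C$, which is defined by positivity at those
real places of $k$ that have no real place of $K$ above them.

Similarly, the $x\in\fO_\fp$ with $v_\fp(\bN x)=v$ form at most $(v+1)^n$
cosets of $\fO_\fp^\times$, each of measure
$|\fp|^{-v}\vol(\fO_\fp^\times)$. Each is mapped uniformly onto a coset of
$\bN(\fO_\fp^\times)$. This group is open, contains all $n$th powers of units,
and equals $\fo_\fp^\times$ if $\fp$ is unramified. Thus, away from $0$, the
function $\sigma_\fp$ is invariant under $\bN(\fO_\fp^\times)$, is positive
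exactly at the integral norms, and satisfies
\begin{equation}\label{sigma}
\sigma_\fp(m)\ll(v_\fp(m)+1)^n.
\end{equation}
In particular $\nu_\fp=\int\sigma_\fp^*$ is $1+O(|\fp|^{-2})$ and at least
$2^{-n}$, so that $\nu=\prod_\fp\nu_\fp\asymp1$.

Let $s_j(m)$ be the mean of $\sigma_\fp^*/\nu_\fp$ on $m+\fp^j\fo_\fp$. Put
$\lambda_{\fp^j}=s_j-s_{j-1}$ for $j\ge1$, and define $\lambda_\fq$ by
multiplicativity. Then
\[
\Sigma_\fq=\nu\sum_{\fe\mid\fq}\lambda_\fe,\qquad
R_Q^\sharp(m)=\nu\sigma_\infty(m)\sum_{|\fq|\le Q}\lambda_\fq(m)\quad(m\ne0).
\]
The function $\lambda_\fq$ is a linear combination of the primitive additive
characters modulo $\fq$, with coefficients of modulus at most $1$. It therefore
has mean zero on each class modulo $\fq'$ unless $\fq\mid\fq'$.

\begin{lemma}\label{l:local}
We have $\lambda_{\fp^j}(m)\ll j^n|\fp|^{\min(v_\fp(m),j)-j}$. Consequently
$\EE|\lambda_{\fp^j}|\ll j^{n+1}|\fp|^{-j}$ and
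$\EE|\lambda_\fq|\ll|\fq|^{-1+\eps}$. If $|m|,Q\le N$, then $R(m)$ and
$R_Q^\sharp(m)$ are $O(N^\eps)$.
\end{lemma}
\begin{proof}
By \eqref{sigma}, $s_j\ll(j+1)^n$. Suppose that $\fp$ is unramified, so that
$\sigma_\fp^*$ depends only on the valuation. Then $\lambda_{\fp^j}(m)$
vanishes if $v_\fp(m)\le j-2$, and equals $(s_j(m)-s_j(0))/|\fp|$ if
$v_\fp(m)=j-1$. For the finitely many ramified $\fp$ it vanishes unless
$v_\fp(m)\ge j-O(1)$. This proves the bounds for $\lambda$. They give
$R_Q^\sharp(m)\ll\sum_{|\fq|\le Q}|\fq|^{\eps-1}|\fq+m\fo|\ll
Q^{\eps}\tau(m)$, where $\tau$ counts ideal divisors. Finally, $R(m)$ is at
most the number of ideals of relative norm $m\fo$, which is at most
$\tau(m)^n$.
\end{proof}

In the setting of Theorem \ref{t:count}, let $\fS(\fe_1,\dots,\fe_r)$ be the
mean of the periodic function
$\1_{\bu\equiv\ba\,(q)}\prod_i\lambda_{i,\fe_i}(f_i(\bu))$.

\begin{proposition}\label{p:beta}
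Uniformly in $\ba$ and $q$ we have
$\sum|\fS(\fe_1,\dots,\fe_r)|\max_i|\fe_i|^{1/4}\ll1$. Moreover
$\nu_1\cdots\nu_r\sum\fS(\fe_1,\dots,\fe_r)=\prod_\fp\beta_\fp$, and
$\beta_\fp=1+O(|\fp|^{-3/2})$ for $\fp\nmid q$.
\end{proposition}
\begin{proof}
Replace the maximum by the norm of the least common multiple, so that the sum
factors over primes. By Lemma \ref{l:local}, a local term with exponents
$j_1,\dots,j_r$ and $j=\max j_i\ge1$ is $O(j^{O(1)}|\fp|^{-j})$, and it
carries the weight $|\fp|^{j/4}$. For all but $O(1)$ primes $\fp\nmid q$, any
two $f_i$ are independent modulo $\fp$. A term with $j=1$ then vanishes if just
one $j_i$ equals $1$, and is $O(|\fp|^{-2})$ otherwise. The factor at
$\fp\nmid q$ is thus $1+O(|\fp|^{-3/2})$. The factor at $\fp\mid q$ is
$O(|\fp|^{-3/4})$. Without weights and absolute values the local sum
telescopes, and it converges to $\beta_\fp/\prod_i\nu_{i,\fp}$ by \eqref{sigma}
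and dominated convergence.
\end{proof}

A residue class modulo any $t\in\NN$ has $\vol(T\fK)t^{-sd}+O(T^{sd-1})$ points
in $T\fK$. Expanding each $R^\sharp_{i,Q}$ and using the proposition, we obtain
\begin{equation}\label{modelcount}
\sum_{\substack{\bu\in\fo^s\cap T\fK\\ \bu\equiv\ba\ (q)}}
\prod_iR^\sharp_{i,Q}(f_i(\bu))
=T^{sd}\Big(\beta_\infty\prod_\fp\beta_\fp+O(Q^{-1/4}+Q^{O(1)}T^{-1})\Big).
\end{equation}
Applied to the forms $m+\omega\cdot h$ with $\omega\in\{0,1\}^\ell$, the same
argument gives
\begin{equation}\label{tail}
\|(R_Q^\sharp-R_{Q'}^\sharp)\1_\Omega\|_{U^\ell}^{2^\ell}\ll Q'^{-1/4}
\qquad(1\le Q'\le Q\le N^c)
\end{equation}
for convex $\Omega\subset[-N,N]^d$.

\begin{proof}[Proof of Theorem \ref{t:WA} assuming Theorem \ref{t:count}]
In this proof constants may depend on $S$ and $\bu$. Let each $S_i$ consist of
the primes above $S$. After rescaling $T$, we may apply Theorem \ref{t:count}
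with $\ba=\bu$ and with $\fK$ the open cube of radius $\eps$ about $\bu$. At
infinity and above $S$ the integrands are positive and constant near $\bu$.
These places contribute $\gg(\eps/q)^{sd}$. The remaining factors have product
$\gg1$ by Proposition \ref{p:beta}, provided $C$ is large. The main term thus
exceeds the error term once $T^c$ is a large multiple of $(q/\eps)^{sd}$.
\end{proof}

\section{$R^*_S$ in arithmetic progressions}\label{s:AP}

We express sums of $R$ as averages over boxes of lattice points. For long
ranges, cubes suffice. We use a basis of $\fO$ whose first element is $1$, and
put $X=N^{1/n}$.

\begin{lemma}\label{l:cubes}
Let $\Omega\subset[-N,N]^d$ be convex and $L=\lfloor X^{1/2}\rfloor$. There
are $O(N^d/L^{nd})$ cubes $\cQ\subset\fO$ of side $L$, on which
$0\ne\bN x\in\Omega$, and weights $0<c_\cQ\le1$, such that
$L^{nd}\sum c_\cQ=\int_\Omega\sigma_\infty+O(N^dX^{-1/4})$ and
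\[
\sum_{x\in\fO/\cU,\ 0\ne\bN x\in\Omega}\phi(x)
=\sum_\cQ c_\cQ\sum_{x\in\cQ}\phi(x)+O(N^dX^{-1/4})
\]
for every $\cU$-invariant $\phi$ with $|\phi|\le1$.
\end{lemma}
\begin{proof}
The group $\cU$ acts properly and cocompactly on the quotient of
$K_\RR^\times$ by $\prod_{v\mid\infty}\RR_{>0}\subset k_\RR^\times$. Choose a
smooth compactly supported $\varpi\ge0$ on this quotient whose
$\cU$-translates sum to $1$, and put $\Phi(x)=\varpi(x)\1_\Omega(\bN x)$. The
left side is $\sum_{x\in\fO}\Phi(x)\phi(x)$. We have
$\int\Phi=\int_\Omega\sigma_\infty$, and $\Phi$ is supported on $|x|\ll X$.
Tile $K_\RR$ by cubes of side $L$ and let $c_\cQ$ be the infimum of $\Phi$ on
the cube. It suffices to show that the oscillation of $\Phi$ is $O(X^{-1/4})$
on average over the cubes in $|x|\ll X$.

The cubes on which some conjugate of $x$ drops below $X^{3/4}$ form a
proportion $O(X^{-1/4})$. On the others, $\varpi$ varies by $O(X^{-1/4})$. If
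$\1_\Omega(\bN x)$ is not constant on a cube, then $\bN x$ stays within
$O(NX^{-1/2})$ of $\partial\Omega$ there. The integral of $\varpi$ over all
such $x$ is $O(N^dX^{-1/2})$, because $\sigma_\infty$ is bounded.
\end{proof}

For short intervals we use boxes tangent to the norm hypersurfaces. Let
$k=\QQ$ and $n\ge2$, and let
\begin{equation}\label{std}
I=\pm(N,N+H],\qquad H=N^\vartheta,\qquad\tfrac{n-1}{n+1}<\vartheta<1.
\end{equation}
We assume that $\kappa>0$, since otherwise $R$ and $R_Q^\sharp$ vanish on $I$.
Put $\zeta=N^{-c_0}$. For a parameter $\gamma\in[\zeta,1]$ define
\[
\rho=(\gamma H/N)^{1/2},\qquad
\cB=\{y\in K_\RR:|y|\le\rho,\ |\Tr y|\le\rho^2\},\qquad
\cX(z)=\fO\cap z(1+\cB).
\]
We fix $c_0=c_0(n,\vartheta)>0$ so small that
\begin{equation}\label{c0}
N\rho^{n+1}\ge\zeta^{-2n-1},\qquad\rho X\ge\zeta^{-3},\qquad
N^{(n-1)/(n+1)}\le\zeta H.
\end{equation}
Note that $\vol\cB\asymp\rho^{n+1}$ and that $\bN(1+y)=1+O(\rho^2)$ on $\cB$.
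The set of $z\in K_\RR^\times/\cU$ with $\bN z\in I$ has measure $\kappa H$. We
represent its points by elements whose conjugates all have size $\asymp X$.
Call such a $z$ \emph{regular} if $\bN(z(1+\cB))\subset I$ and $\zeta^2z\cB$
contains a basis of $\fO$. In that case, counting points of $\fO$ in a convex
subset of $O(1)z\cB$, or of a translate, by volume gives an error of
$O(\zeta^2N\vol\cB)$.

\begin{lemma}\label{l:boxes}
The irregular $z$ have measure $O(\gamma H)$. If $|\phi|\le1$, then
\[
\sum_{m\in I}R(m)\phi(m)
=\int_{z\text{ regular}}\EE_{x\in\cX(z)}\phi(\bN x)\,dz+O(\gamma H).
\]
\end{lemma}
\begin{proof}
The first condition for regularity fails on a set of measure $O(\gamma H)$. If
the second fails, Mahler's transference theorem gives $\xi\ne0$ in the inverse
different with $\Tr(\xi zy)\ll\zeta^{-2}$ for all $y\in\cB$. This means that
$\xi z=s+O(\zeta^{-2}\rho^{-1})$ for a real number $s\ll\zeta^{-2}\rho^{-2}$.
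Hence $1\ll|\xi|\ll\Xi:=(\zeta^2\rho^2X)^{-1}$. By \eqref{c0} we have
$|s|\asymp|\xi|X$, so $z$ makes an angle $O((\zeta^2\rho X|\xi|)^{-1})$ with
the line $\RR\xi^{-1}$. The measure of all such $z$ is
\[
\ll H\sum_{0<|\xi|\ll\Xi}(\zeta^2\rho X|\xi|)^{1-n}
\ll\frac{H}{\zeta^{2n}N\rho^{n+1}}\le\zeta H.
\]

The integral in the statement equals $\sum_{m\in I}R'(m)\phi(m)$ for a function
$R'\ge0$ independent of $\phi$. For regular $z$ we have
$\#\cX(z)=(1+O(\gamma))|\bN z|\vol\cB$. For each $x\ne0$,
\[
\int_{K_\RR^\times}\1_{x\in z(1+\cB)}\frac{dz}{|\bN z|}
=\int_\cB\frac{dy}{|\bN(1+y)|}=(1+O(\gamma))\vol\cB.
\]
Unfolding the action of $\cU$ gives $R'\le(1+O(\gamma))R$, and taking $\phi=1$
gives $\sum_IR'=\kappa H+O(\gamma H)$. Landau \cite{La} proved that the number
of ideals of norm at most $x$ in a narrow ideal class is a constant times $x$,
plus $O(x^{(n-1)/(n+1)})$. For $m$ of a given sign, $R(m)$ counts ideals of
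norm $|m|$ in a union of such classes. By Lemma \ref{l:cubes} the total
constant is $\kappa$, so $\sum_IR=\kappa H+O(\gamma H)$ as well. Therefore
$\sum_I|R-R'|\ll\gamma H$.
\end{proof}

\begin{lemma}[Major arc estimate]\label{l:mean}
Suppose either that $\Omega\subset[-N,N]^d$ is convex and $\mathcal V=N^d$, or
that $k=\QQ$, $\Omega$ is a subinterval of \eqref{std} and $\mathcal V=H$. Then
\[
\sum_{m\in\Omega,\ m\equiv b\ (\fq)}R_S^*(m)
=\frac{\Sigma_\fq(b)}{|\fq|}\int_\Omega\sigma_\infty
+O(|\fq|\mathcal VN^{-c}).
\]
\end{lemma}
\begin{proof}
We have $\chi(m)=\sum_{\fd^2\mid m}\mu(\fd)$, where $\fd$ has no prime factor
in $S$. Let $\chi_Z$ be the part with $|\fd|\le Z$. For $Z\le N^c$,
\begin{equation}\label{sieve}
\sum_{m\in\Omega}R(m)|\chi(m)-\chi_Z(m)|\ll N^\eps\mathcal V/Z.
\end{equation}
Indeed, in the first case $\fd^2$ has $O(N^d/|\fd|^2)$ non-zero elements in
$\Omega$. In the second case there are $O(H/Z+N^{1/3})$ pairs $(a,e)$ with
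$a^2e\in I$ and $a>Z$, as one sees by fixing $a$ when $a\le N^{1/3}$ and fixing
$e$ otherwise.

The conditions $\bN x\equiv b\ (\fq)$ and $\fd^2\mid\bN x$ are periodic modulo
$t=|\fq\fd^2|$. By \eqref{sigma} they hold with density
$\pi(\fd)\ll|\fd|^{-3/2}$. By Lemma \ref{l:cubes}, or by Lemma \ref{l:boxes}
with $\gamma=\zeta$, the corresponding sum of $R$ is
$\pi(\fd)\int_\Omega\sigma_\infty+O(t\mathcal VN^{-c})$. Now
$\sum_\fd\mu(\fd)\pi(\fd)=\Sigma_\fq(b)/|\fq|$, and it remains to take $Z$ to
be a small power of $N$.
\end{proof}

\section{Polynomial subsequences of nilsequences}\label{s:nil}

In this section and the next, $k=\QQ$, and $\|\cdot\|$ is the distance to the
nearest integer. We use three results of Green and Tao. In the first two,
$0<\delta<1/2$ and $T$ exceeds a suitable power of $1/\delta$.

(A) \cite[Theorem 2.9]{GT1}. If a nilsequence of complexity at most $1/\delta$
has $\int F=0$ and $|\EE_{t\le T}F(g(t)\Gamma)|\ge\delta$, then there is a
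horizontal character $\eta$ with $0<|\eta|\le\delta^{-O(1)}$ such that the
coefficients of $\eta\circ g(t)=\sum\alpha_it^i$ satisfy
$\|\alpha_i\|\le\delta^{-O(1)}T^{-i}$ for $i\ge1$.

(B) \cite[Lemma 4.5]{GT1}. If a real polynomial with leading term $\alpha t^i$,
$i\ge1$, is within $\eps\le\delta/4$ of an integer for at least $\delta T$
integers in an interval of length $T$, then
$\|q\alpha\|\le\eps\delta^{-O(1)}T^{-i}$ for some $1\le q\le\delta^{-O(1)}$.

The third is the factorisation theorem, in the form in which it is applied in
\cite[\S2]{GT2}.

\begin{lemma}\label{l:factor}
Fix $B\ge1$. Let $\phi$ have complexity at most $Y$, and let $J$ be an interval
of length $L\ge Y^{O_B(1)}$. Then there are $Y\le Y_1\le Y^{O_B(1)}$ and
$1\le r\le Y_1$ with the following property. Cut $J$ into $\asymp Y_1^6$ equal
intervals, and these into classes modulo $r$. On each resulting progression $P$
we have $\phi=c_P+2\phi_P+O(Y^{-4})$. Here $|c_P|\le1$, and
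$\phi_P=F_P(g_P(\cdot)\Gamma_P)$ has complexity $Y_1^{O(1)}$, with exponent
independent of $B$. Further, $\int F_P=0$ and $(g_P(m)\Gamma_P)_{m\in J}$ is
totally $Y_1^{-B}$-equidistributed.
\end{lemma}
\begin{proof}
By \cite[Theorem 1.19]{GT1}, $g$ is the product of a $(Y_1,L)$-smooth sequence,
a totally equidistributed sequence in a rational subgroup, and a rational
sequence of period $r$. Freezing the smooth factor on $P$ costs $O(YY_1^{-5})$.
The Claim in \cite[\S2]{GT2} identifies what remains as a totally
equidistributed nilsequence of complexity $Y_1^{O(1)}$, with an exponent of
equidistribution that we may take as large as we please. Let $c_P$ be its
integral.
\end{proof}

In particular, $\sum_{m\in P'}\phi_P(m)\ll LY_1^{O(1)-B}$ for every progression
$P'\subset J$. Also $\sum_{m\in P}e(am/q)\ll q$ if $(a,q)=1$ and $q\nmid r$.
Taking $B$ large, we find that there is $r\le Y^{O(1)}$ such that
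\begin{equation}\label{oneperiod}
\EE_{m\in J}\,\phi(m)e(am/q)\ll Y^{-4}
\qquad(q\le Y,\ q\nmid r,\ (a,q)=1).
\end{equation}

We also need a continuous version of (B).

\begin{lemma}\label{l:real}
Suppose that a real polynomial $\Psi$, of bounded degree and in a bounded
number of variables, has $\|\Psi\|\le\eps$ on a proportion $\delta<1/2$ of a
real box, where $\eps\le\delta/10$. Then $\Psi$ is within $\eps\delta^{-O(1)}$
of a single integer on the whole box.
\end{lemma}
\begin{proof}
By the Erd\H os--Tur\'an inequality, $e(h\Psi)$ has mean $\gg\delta^2$ in
modulus for some $1\le h\ll1/\delta$. Van der Corput's lemma for polynomial
phases shows that $\Psi$ varies by at most $\delta^{-O(1)}$. Hence $\Psi$ is
within $\eps$ of one integer on a proportion $\delta^{O(1)}$ of the box, and
the Remez inequality completes the proof.
\end{proof}

\begin{proposition}\label{p:equi}
Let $I$ be as in \eqref{std} and let $N^{-c}\le\delta\le c$. Let
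$\phi=F(g(\cdot)\Gamma)$ have complexity at most $1/\delta$, with $\int F=0$.
Let $P\subset I$ be a progression of common difference $r\le1/\delta$. If
$|\sum_{m\in P}R(m)\phi(m)|\ge\delta H$, then $(g(m)\Gamma)_{m\in I}$ is not
totally $\delta^{C}$-equidistributed, for some $C=O(1)$.
\end{proposition}
\begin{proof}
We take $c$ so small that $\zeta$ is less than every power of $\delta$ that
occurs below.

\emph{Step 1: tangent lines.} Let $b$ be the class of $P$ modulo $r$. Lemma
\ref{l:boxes}, with $\gamma=\delta^2$, gives a set of regular $z$ of measure
$\gg\delta H$ for which
\[
|\EE_{x\in\cX(z)}\1_{\bN x\equiv b\,(r)}\phi(\bN x)|\gg\delta.
\]
Here we have discarded those $z$ with $\bN z$ within $O(\gamma H)$ of an end of
$P$. The field $K$ has a generator of trace zero. Hence $\cB$ contains a convex
set $\cB_0$ of volume $\gg\rho^{n+1}$ on which the $n$ conjugates of $y$, and
all their differences, have size $\asymp\rho$. Put $V=\zeta\rho X$. For regular
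$z$ there are $\gg V^n\rho$ elements $v\in\fO\cap\zeta z\cB_0$. They satisfy
$|v|\ll V$ and $|\bN v|\asymp V^n=\zeta^nN\rho^n$.

For $t\le T=\delta^3/\zeta$, translation by $rtv$ changes only a proportion
$O(\delta^2)$ of $\cX(z)$. For each pair $(z,v)$ there is therefore
$x\in\cX(z)$ with $|\EE_{t\le T}\phi(\bN(x+rtv))|\gg\delta$. The sequence
$g(\bN(x+rtv))$ is polynomial for the filtration $G_{\lceil j/n\rceil}$, so (A)
applies. By the pigeonhole principle, the same character $\eta$ arises for a
proportion $\delta^{O(1)}$ of the pairs; call this set of pairs $\mathcal E$.
Let $f$ be the real polynomial $r^{n\ell}\eta\circ g$, of degree at most
$\ell$, and let $C_i(z,v)$ be the coefficient of $t^i$ in $f(\bN(z+tv))$. Then
\begin{equation}\label{mod1}
\|C_i(x,v)\|\le\delta^{-O(1)}\zeta^i\qquad(1\le i\le n\ell)
\end{equation}
for each $(z,v)\in\mathcal E$ and its associated $x$.

\emph{Step 2: coordinates.} Write $m=\bN z$ and $v=\zeta zy$, and let
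$\bN(1+ty)=1+e_1t+\dots+e_nt^n$. For $y\in O(1)\cB$ we have $e_l\ll\rho_l$,
where $\rho_1=\rho^2$ and $\rho_l=\rho^l$ for $l\ge2$. Taylor's formula gives
\begin{equation}\label{taylor}
C_i(z,v)=\zeta^i\sum_{j\ge1}\frac{f^{(j)}(m)m^j}{j!}
\sum_{\substack{i_1+\dots+i_j=i\\1\le i_1,\dots,i_j\le n}}
e_{i_1}\cdots e_{i_j}.
\end{equation}
For fixed $v$ we have $\zeta^nme_n=\bN v$. The map
$z\mapsto(m,e_1,\dots,e_{n-1})$ is at most $n!$-to-one. Its Jacobian is a
constant times the Vandermonde determinant of the conjugates of $y$, as follows
from $dz/|m|=dy/|e_n|$ and $dm/|m|=de_n/|e_n|$. On $\cB_0$ this determinant has
size $\rho^{n(n-1)/2}$. The map takes values in a box
\[
\cR=I\times\prod_{l<n}[-O(\rho_l),O(\rho_l)],\qquad
\vol\cR\asymp H\rho^{1+n(n-1)/2}.
\]
The sets $\{z:(z,v)\in\mathcal E\}$ have total measure at least
$\delta^{O(1)}HV^n\rho$, and there are $O(V^n)$ of them. So for at least
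$\delta^{O(1)}V^n$ elements $v$, which we call \emph{popular}, the image of
this set fills a proportion $\delta^{O(1)}$ of $\cR$.

\emph{Step 3: downward induction.} We allow ourselves to replace $f$ by
$qf-f_0$, where $1\le q\le\delta^{-O(1)}$ is an integer and $f_0\in\ZZ[m]$ has
degree at most $\ell$. This preserves \eqref{mod1}. We claim that for each
$i=n\ell,\dots,0$, after such replacements,
\begin{equation}\label{ind}
\sup_{m\in I}|f^{(j)}(m)|\,N^j\rho_{i_1}\cdots\rho_{i_j}\le\delta^{-O(1)}
\quad\text{whenever }i_1+\dots+i_j>i,
\end{equation}
where $1\le i_1,\dots,i_j\le n$. For $i=n\ell$ this is trivial, since then
$j>\ell$. Assume it for some $i\ge1$. We must treat the tuples with sum $i$.

By \eqref{taylor}, $|C_{i'}(z,u)|\le\delta^{-O(1)}$ for all $i'>i$ and
$u\in2z\cB$. Let $(z,v)\in\mathcal E$. We have
$f(\bN(x+tv))=\sum_{i'}C_{i'}(z,x-z+tv)$, and $C_{i'}(z,\cdot)$ is a form of
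degree $i'$. The terms with $i'>i$ are at most $\delta^{-O(1)}$ for
$|t|\le1/\zeta$. Comparing coefficients of $t^i$, we find that
$|C_i(x,v)-C_i(z,v)|\le\delta^{-O(1)}\zeta^i$. Hence
$\|C_i(z,v)\|\le\delta^{-O(1)}\zeta^i$ on $\mathcal E$.

Fix a popular $v$ and substitute $me_n=\zeta^{-n}\bN v$ in \eqref{taylor}. This
makes $C_i(z,v)$ a polynomial in $m,e_1,\dots,e_{n-1}$. By Lemma \ref{l:real}
it is within $\delta^{-O(1)}\zeta^i$ of a single integer on all of $\cR$.
Different multisets $\{i_1,\dots,i_j\}$ with sum $i$ produce different
monomials in $e_1,\dots,e_{n-1}$, and $\zeta^{-n}|\bN v|\asymp N\rho_n$. The
coefficients of the non-constant monomials therefore yield the bound in
\eqref{ind} for all tuples with sum $i$ other than $(n,\dots,n)$.

That tuple occurs only if $i=nj$. In this case fix an integer $m_0\in I$ and
put $\alpha=f^{(j)}(m_0)/j!$. Setting $e_1=\dots=e_{n-1}=0$ shows that
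$\|\alpha(\bN v)^j\|\le\delta^{-O(1)}\zeta^i$ for all popular $v$. Some line
$v_0+\ZZ$ contains $\delta^{O(1)}V$ of them, and $\bN(v_0+t)^j$ is monic of
degree $i$. By (B) there are integers $1\le q\le\delta^{-O(1)}$ and $a$ with
\[
|q\alpha-a|\le\delta^{-O(1)}(\zeta/V)^i=\delta^{-O(1)}(N\rho_n)^{-j}.
\]
Replace $f$ by $qf-a(m-m_0)^j$. All other tuples with sum at least $i$ have
more than $j$ entries, so their bounds persist. The bound for $(n,\dots,n)$ now
holds at $m_0$. It extends to $I$ by the mean value theorem and \eqref{ind} for
the tuple $(1,n,\dots,n)$, because $N\rho_1=\delta^2H$. This completes the
induction.

For $i=0$ we obtain $\sup_I|f'|\le\delta^{-O(1)}/H$. Thus, for a non-trivial
horizontal character $\eta'$ with $|\eta'|\le\delta^{-O(1)}$, the sequence
$e(\eta'\circ g(m))$ has mean at least $1/2$ in modulus on a subinterval of
length $\delta^{O(1)}H$. As $e(\eta')$ has integral zero and Lipschitz norm at
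most $\delta^{-O(1)}$, the proposition follows.
\end{proof}

\section{Proof of Theorems \ref{t:main} and \ref{t:power}}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:main} assuming Theorem \ref{t:power}]
By \eqref{adm} and Hensel's lemma, $A+W\ZZ_p\subset A(\ZZ_p^\times)^n$ for
$p\mid W$. So $\sigma_p^*$ is constant on this class. It equals
$\sigma_p(A)$, except that it vanishes when $p\notin S$ and $p^2\mid A$; in
that case the class contains no integer that is square-free outside $S$, and
$\mu_{W,A}$ is to be read as $0$. Thus $\mu_{W,A}=\kappa\Sigma_W(A)$. If this
is zero, then $R_S^*(Wm+A)$ vanishes throughout. Otherwise
$\mu_{W,A}\gg W^{-n}$.

Let $Q=N^{c_1}$ with $c_1$ small, and let $c$ be much smaller than $c_1$. Put
$J=\{m:Wm+A\in I\}$ and
\[
a(q)=\1_{(q,W)=1}\,\EE_{m\in J}\,\lambda_q(Wm+A)\phi(m)\qquad(q\le Q).
\]
Trivially $|a(q)|\le2\EE|\lambda_q|$. For $M\le Y\le Q^2$, \eqref{oneperiod}
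provides $r(Y)\le Y^{O(1)}$ such that $a(q)\ll Y^{-3}$ whenever $q\le Y$ and
$q\nmid r(Y)$. For $M\le Y\le Q$, Lemma \ref{l:local} now gives
\[
\sum_{Y<q\le\min(Y^2,Q)}|a(q)|\ll\tau(r(Y^2))Y^{-3/4}+Y^{-4}\ll Y^{-1/2}.
\]
Summing this over $Y,Y^2,Y^4,\dots$, we obtain
\begin{equation}\label{atail}
\sum_{Y<q\le Q}|a(q)|\ll Y^{-1/2}\qquad(Y\ge M).
\end{equation}

Extend $g$ to a polynomial map on $\RR$. Then
$\1_{m\equiv A\,(W)}\phi((m-A)/W)$ is the average over $j\bmod W$ of the
nilsequences $e(j(m-A)/W)\phi((m-A)/W)$, which have complexity $O(M)$ and
dimension at most $m_G+1$. By Theorem \ref{t:power}, we may replace $R_S^*$ by
$R_Q^\sharp$ in \eqref{main} at a cost of $O(WQ^{-1/2})$. If $q_1$ is composed
of primes dividing $W$, then $\lambda_{q_1}(Wm+A)$ equals $\lambda_{q_1}(A)$
when $q_1\mid W$, and vanishes otherwise. Hence
\[
R_Q^\sharp(Wm+A)=\sum_{q\le Q,\ (q,W)=1}\lambda_q(Wm+A)\cdot
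\kappa\nu\sum_{q_1\mid W,\ q_1\le Q/q}\lambda_{q_1}(A).
\]
The coefficient of $\lambda_q$ is $\mu_{W,A}$ for $q\le Q/W$, and is always
$O(W)$. By \eqref{atail}, the expression inside the modulus in \eqref{main}
equals
\begin{equation}\label{formula}
\mu_{W,A}\Big(\sum_{1<q\le Q}a(q)+O(Q^{-1/4})\Big).
\end{equation}

Put $D=\log(wM)/(w\log w)$ and $Y=(wM)^2$, and note that $w\le2W$. The integer
$r(Y)$ has $O(wD)$ prime factors above $w$. By \eqref{atail} and Lemma
\ref{l:local},
\[
\sum_{1<q\le Q}|a(q)|\ll\frac1{wM}
+\prod_{p\mid r(Y),\ p>w}\Big(1+O\Big(\frac1p\Big)\Big)-1
\ll\frac1w+e^{O(D)}-1.
\]
This proves \eqref{main} when $D\le1$, and in particular when $\phi=1$ and
$M=2$. As $R_S^*\ge0$, the latter case shows that the left side of \eqref{main}
is always $O(\mu_{W,A})$. This covers $D>1$.

For the lower bound, take $\phi(m)=F((Wm+A)/r)$, with $F$ on $\RR/\ZZ$ and
$r\le\max(M,2w)$ a product of distinct primes in $(w,2w]$ that split completely
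in $K$. By Chebotarev's theorem there are $\gg w/\log w$ such primes. By
periodicity, the sum in \eqref{formula} is
\[
\int\Big(\prod_{p\mid r}\frac{\sigma_p^*(z)}{\nu_p}-1\Big)F(z/r)\,dz+O(Q^{-1}),
\]
where $z$ runs over $\prod_{p\mid r}\ZZ_p$. For a split prime,
$\sigma_p^*/\nu_p$ is constant on the units and gives $p\ZZ_p$ the mass
$b_p=n/p+O(p^{-2})$. Let $j=\lfloor c_2\log M/\log w\rfloor$, where $c_2>0$ is
small in terms of $K$. If $j=0$, take $r=p$ and $F(x)=e(x)$. The integral is
then $b_p-(1-b_p)/(p-1)\gg1/w\gg D$. If $j\ge1$, let $r$ be a product of $j$ of
our primes, so that $r\le M^{1/2}$, and let $F$ be piecewise linear with
$F(b/r)=\1_{(b,r)=1}$. The integral is
$\prod_{p\mid r}(1-b_p)-\prod_{p\mid r}(1-1/p)$. Since $n\ge2$ and $j\le w$, it
has modulus $\gg j/w\gg D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:power}]
Choose $\vartheta'$ with $\frac{n-1}{n+1}<\vartheta'<\min(\vartheta,1)$. Apart
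from $O(N^{\vartheta'})$ integers, $I$ is a union of intervals
$\pm(N',N'+N'^{\vartheta'}]$ with $N^{1/3}\le N'\le N$. So we may assume that
$I$ has the form \eqref{std} and that $N^c\le Q\le N^{3c}$. Apply Lemma
\ref{l:factor} on $I$ with $Y=Q$, choosing first $B$ large and then $c$ small.
The terms $O(Y^{-4})$ are negligible by Lemma \ref{l:local}.

By Lemma \ref{l:mean}, the mean of $R_S^*-R_Q^\sharp$ on a progression $P$ in
the class $b$ modulo $r$ is
$\kappa\nu\sum_{q\mid r,\,q>Q}\lambda_q(b)+O(Q^{-1})$. The constants $c_P$
therefore contribute $\ll H\tau(r)Q^{-3/4}\ll HQ^{-1/2}$.

There are $O(Y_1^7)$ progressions, so it remains to show that
$\sum_PR_Q^\sharp\phi_P$ and $\sum_PR_S^*\phi_P$ are $O(HY_1^{-8})$. For the
first sum this follows from total equidistribution, on splitting into classes
modulo each $q\le Q$. In the second we replace $\chi$ by $\chi_Z$ with
$Z=Y_1^9$, using \eqref{sieve}. This leaves at most $Z$ sums of $R\phi_P$ over
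progressions of common difference at most $Y_1^{19}$. Take $\delta=Y_1^{-C_1}$,
where $C_1\ge19$ is large but independent of $B$. If $B\ge CC_1$, Proposition
\ref{p:equi} bounds each of these sums by $\delta H$.
\end{proof}

\section{Proof of Theorems \ref{t:count} and \ref{t:gowers}}\label{s:gowers}

We return to general $k$, and assume that $N$ is an integer. We say that
$f:\fo\to\mathbb C$ is \emph{bounded at scale $N$} if $|f|\le1$ and $f$ is
supported on $|m|\le N$. For a tuple $h$, $\Delta_h$ denotes the iterated
difference. With $\mathsf C$ denoting complex conjugation, the dual function
\[
D_\ell f(z)=N^{-d\ell}\sum_{h\in\fo^\ell}\
\prod_{0\ne\omega\in\{0,1\}^\ell}\mathsf C^{|\omega|}f(z+\omega\cdot h)
\]
is $O(1)$, and $\sum fD_\ell f=N^d\|f\|_{U^\ell}^{2^\ell}$. For $\ell\ge2$ and
an additive character $\psi$ we have $\psi D_\ell f=D_\ell(\bar\psi f)$. We put
$\hat f(\theta)=\sum f(m)e(-\theta\cdot m)$ for $\theta\in(\RR/\ZZ)^d$. This
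torus is an $\fo$-module via $(a\theta)\cdot m=\theta\cdot(am)$, and
$\|a\theta\|\ll|a|\|\theta\|$.

\begin{lemma}\label{l:CS}
Let $\Psi$ be supported on a box $\cR\subset\ZZ^e$. For $1\le j\le J$ let $b_j$
be invariant under a subgroup $V_j\subset\ZZ^e$, with $|b_j|\le1$. Then
\[
\big|\EE_\cR\Psi b_1\cdots b_J\big|^{2^J}\ll
\EE_{v_j\in V_j\cap(\cR-\cR)}\big|\EE_\cR\Delta_{v_1,\dots,v_J}\Psi\big|.
\]
\end{lemma}
\begin{proof}
The box meets $O(\#\cR/\#(V_1\cap(\cR-\cR)))$ cosets of $V_1$. Apply the
Cauchy--Schwarz inequality over these cosets to remove $b_1$, and repeat.
\end{proof}

The next lemma is a form of Bergelson's PET induction; compare
\cite[Lemma 3.5]{FHK}.

\begin{lemma}\label{l:PET}
Let $f$ be bounded at scale $N$. Let $P\in\fo[t]$ have degree at most $n$, with
$|P(t)|\le N$ for $t=1,\dots,L$. There is $J=J(n,\ell)$ such that
$\sum_tu(t)D_\ell f(P(t))\ll L\|u\|_{U^J}$ for all $u$ supported on
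$\{1,\dots,L\}$, the norm being taken on $\ZZ$ at scale $L$.
\end{lemma}
\begin{proof}
Reduction modulo $5N$ preserves and reflects additive quadruples in
$[-N,N]^d$. Hence for $|z|\le N$ we may compute $D_\ell f(z)$ as $5^{d\ell}$
times an average over $h\in(\fo/5N\fo)^\ell$. If $\omega_j=1$, then
$f(z+\omega\cdot h)$ is a function of the vector obtained by adding $z$ to
$h_j$. It thus suffices to bound
\[
\Lambda=L^{-1}\sum_tu(t)\,\EE_h\prod_{i\le r}F_i(h+P_i(t)),
\]
where $|F_i|\le1$ and the $P_i\in\fo^\ell[t]$ have degree at most $n$. Let
$w_j$ be the number of distinct leading coefficients among the $P_i$ of degree
$j$. We show that $\Lambda\ll\|u\|_{U^J}$, with $J$ depending only on $r$ and
$(w_n,\dots,w_1)$, by lexicographic induction on this vector.

If all $P_i$ are constant, then $|\Lambda|\le\|u\|_{U^1}$. Otherwise let $P_1$
have the least positive degree $j$. Apply Cauchy--Schwarz in $h$, discarding
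the factors with constant $P_i$, and translate $h$ by $-P_1(t)$. This gives
$|\Lambda|^2\le L^{-1}\sum_{|s|<L}|\Lambda_s|$, where $\Lambda_s$ is formed
with $\Delta_su$ and the at most $2r$ polynomials $P_i(t)-P_1(t)$ and
$P_i(t+s)-P_1(t)$. For every $s$, the number $w_j$ has dropped by one and
$w_{j+1},\dots,w_n$ are unchanged. Only finitely many vectors can arise, so by
induction and monotonicity $\Lambda_s\ll\|\Delta_su\|_{U^{J'}}$ for a fixed
$J'$. H\"older's inequality gives $\Lambda\ll\|u\|_{U^{J'+1}}$.
\end{proof}

This allows us to give $R_S^*$ a bilinear structure when it is tested against
dual functions.

\begin{lemma}\label{l:dilate}
Let $A\le N^c$ be large. There is a set $\cA\subset\fo$ of $\gg A^d/\log A$
elements, all of whose conjugates have size $\asymp A$, with the following
property. If $f$ is bounded at scale $N$, $\ell\ge2$, $g=D_\ell f$ and
$\Omega\subset[-N,N]^d$ is convex, then
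\[
\sum_{m\in\Omega}R_S^*(m)g(m)
=\EE_{a\in\cA}\,|a\fo|\sum_{b:\,ab\in\Omega}R_S^*(b)g(ab)+O(N^{d+\eps}A^{-c}).
\]
\end{lemma}
\begin{proof}
By the prime ideal theorem for the principal class, there are
$\gg A^d/\log A$ primes $p\in(A^d,2A^d]$ of the form $|N_{K/\QQ}\pi_p|$ with
$\pi_p\in\fO$. After multiplying by a unit, all conjugates of $\pi_p$ have size
$\asymp A^{1/n}$. Let $\cA$ consist of the elements $\bN\pi_p$, and put
\[
u(x)=\EE_p(p\1_{\pi_p\mid x}-1),\qquad
E=\sum_{x\in\fO/\cU,\ 0\ne\bN x\in\Omega}u(x)\chi(\bN x)g(\bN x).
\]
Substituting $x=\pi_py$ shows that $E$ is the difference between the two main
expressions in the lemma, except that $\chi(ab)$ appears in place of $\chi(b)$.
These agree unless $a\mid b$, and such $b$ contribute $O(N^{d+\eps}A^{-d})$.

In $E$ we have $u(x)\ll N^\eps$. Replace $\chi$ by $\chi_Z$ using
\eqref{sieve}. Write each of the $O(Z)$ conditions $\fd^2\mid m$ as an average
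of characters, and absorb the characters into $f$. Then apply Lemma
\ref{l:cubes}, cut each cube into segments $x_0+\{1,\dots,L\}$, and use Lemma
\ref{l:PET} with $P(t)=\bN(x_0+t)$. The outcome is
\[
E\ll N^{d+\eps}\Big(Z^{-1}+ZX^{-1/4}+Z\max_{x_0}\|u(x_0+\cdot)\|_{U^J}\Big).
\]
Now $\pi_p\mid x_0+t$ confines $t$ to one class modulo $p$. Expand the $2^J$th
power of the norm as an average over tuples $(p_\omega)$. Up to
$O(A^{O(1)}/L)$, each term is a bounded multiple of a product of complete
averages, one for each distinct prime. A prime occurring once contributes $0$.
A prime occurring $j\ge2$ times contributes $O(p^{j-2})$, since any two of the
forms $t+\omega\cdot h$ are independent modulo $p$. There are $O(A^{dl})$
tuples with $l\ge1$ distinct primes, and each contributes $O(A^{d(2^J-2l)})$.
Hence the $2^J$th power of the norm is $\ll A^{-d}(\log A)^{2^J}$. Taking $Z$
to be a small power of $A$ completes the proof.
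\end{proof}

\begin{lemma}\label{l:freq}
Let $f$ and $\beta$ be bounded at scales $N$ and $B\ge1$, let $0\ne a\in\fo$,
and let $\ell\ge2$. Suppose that $|\sum_b\beta(b)D_\ell f(ab)|\ge\delta B^d$.
Then for $\gg\delta^{O(1)}B^{d(\ell-2)}$ tuples $h\in\fo^{\ell-2}$ with
$|h|\le2B$ there is $\theta$ such that
\[
|\widehat{\Delta_{ah}f}(\theta)|\gg\delta^{O(1)}N^d,\qquad
|\widehat{\Delta_h\beta}(a\theta)|\gg\delta^{O(1)}B^d.
\]
\end{lemma}
\begin{proof}
The sum is $N^{-d\ell}$ times a sum over $\ell$-dimensional cubes, with the
function $\1_{a\mid z}\beta(z/a)$ at one vertex and $f$ at the others. For fixed
$h_1,\dots,h_{\ell-1}$ it factors into sums over two opposite faces. Apply
Cauchy--Schwarz in these variables, and bound the factor that involves only $f$
by $O(N^{d(\ell+1)})$. This gives
\[
\Big|\sum_b\beta(b)D_\ell f(ab)\Big|^2\ll
\sum_{|t|\le2B}\Big|\sum_b\Delta_t\beta(b)\,D_{\ell-1}(\Delta_{at}f)(ab)\Big|.
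\]
By iteration we reduce to $\ell=2$. In that case the sum equals
$N^{-2d}\int\hat\beta(a\theta)\overline{\hat f(\theta)}|\hat f(\theta)|^2\,
d\theta$, and $\int|\hat f|^2\ll N^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gowers}]
Fix $\ell_0$, let $Q=N^{c_1}$ with $c_1$ small in terms of $\ell_0$, and put
$f=(R_S^*-R_Q^\sharp)\1_\Omega$. By \eqref{tail} it is enough to prove a power
saving for $\|f\|_{U^\ell}$ when $2\le\ell\le\ell_0$. We use induction on
$\ell$. Suppose that $\|f\|_{U^\ell}\ge\delta=N^{-c}$, with $c$ very small and
$N$ large. All exponents $O(1)$ below are independent of $c$. Call $\theta$
\emph{major} if $\|q\theta\|\le\delta^{-O(1)}/N$ for some integer
$1\le q\le\delta^{-O(1)}$. We claim that
\begin{equation}\label{claim}
\#\big\{h\in\fo^{\ell-2}:|\widehat{\Delta_hf}(\theta)|\ge\delta^{O(1)}N^d
\text{ for some major }\theta\big\}\ge\delta^{O(1)}N^{d(\ell-2)}.
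\end{equation}

Let us first see that this is impossible. If $\ell=2$, then $f$ has a sum of
size $\delta^{O(1)}N^d$ on the intersection of a cube with a class modulo some
$q\le\delta^{-O(1)}$. As $q^d\le Q$, the sum of $R_Q^\sharp$ there has the main
term of Lemma \ref{l:mean}, with error $O(Q^{O(1)}N^{d-1})$. This contradicts
that lemma. If $\ell\ge3$, the major arcs have a net of spacing
$\delta^{O(1)}/N$ with $\delta^{-O(1)}$ points, so we may take $\theta$ to be
independent of $h$. Since $\sum_{h,m}\Delta_h\Delta_tf(m)\ge0$ for each $t$,
\[
\delta^{O(1)}N^{d\ell}\le\sum_h|\widehat{\Delta_hf}(\theta)|^2
=\sum_te(\theta\cdot t)\sum_{h,m}\Delta_h\Delta_tf(m)
\le N^{d\ell}\|f\|_{U^{\ell-1}}^{2^{\ell-1}}.
\]
For small $c$ this contradicts the induction hypothesis.

It remains to prove \eqref{claim}. By Lemma \ref{l:local}, $f_1=\delta f$ is
bounded at scale $N$. The function $g=D_\ell f_1$ satisfies
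$\sum fg\ge\delta^{O(1)}N^d$. By \eqref{tail} and the Gowers--Cauchy--Schwarz
inequality, we may replace $R_Q^\sharp$ in this sum by $R_{Q'}^\sharp$ for some
$Q'=\delta^{-O(1)}$. So one of $\sum_\Omega R_{Q'}^\sharp g$ and
$\sum_\Omega R_S^*g$ has modulus at least $\delta^{O(1)}N^d$.

In the first case $|\sum\beta g|\ge\delta^{O(1)}N^d$, where
$\beta=\psi\1_{\Omega\cap\mathcal C}$ and $\psi$ is a character of order at
most $Q'$. Apply Lemma \ref{l:freq} with $a=1$. Each $\Delta_h\beta$ is $\psi$
or a constant, multiplied by the indicator function of a convex set. Such an
indicator has Fourier transform $O(N^{d-1}/\|\theta\|)$. The frequencies
obtained are therefore major.

In the second case apply Lemma \ref{l:dilate} with $A=\delta^{-C_1}$. Until we
fix the large constant $C_1$, the exponents $O(1)$ will not depend on it. Let
$B$ be a large constant multiple of $N/A$. For $\delta^{O(1)}A^d$ elements $a$
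we have $|\sum_{ab\in\Omega}R_S^*(b)g(ab)|\ge\delta^{O(1)}B^d$. By the
pigeonhole principle we may assume that they all lie within $\gamma A$ of one
of them, $a_0$, where $\gamma=\delta^{O(1)}$ is as small as we need. The
conditions $ab\in\Omega$ and $a_0b\in\Omega$ then differ for only
$O(\gamma B^d)$ values of $b$. Thus Lemma \ref{l:freq} applies to all these
$a$, with the same function $\beta(b)=\delta R_S^*(b)\1_\Omega(a_0b)$.

Interchanging the roles of $a$ and $h$, we find $\delta^{O(1)}B^{d(\ell-2)}$
tuples $h$, each of which has a frequency $\theta_a$ as in Lemma \ref{l:freq}
for $\delta^{O(1)}A^d$ values of $a$. Fix such an $h$. By the large sieve, the
set where $|\widehat{\Delta_h\beta}|\ge\delta^{O(1)}B^d$ is covered by
$\delta^{-O(1)}$ balls of radius $1/B$. So there are $\xi$ and a set $\cA_h$ of
$\delta^{O(1)}A^d$ elements such that
\begin{equation}\label{inverse}
\|a\theta_a-\xi\|\le1/B,\qquad
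|\widehat{\Delta_{ah}f_1}(\theta_a)|\ge\delta^{O(1)}N^d\qquad(a\in\cA_h).
\end{equation}

The first condition says that $\theta_a$ behaves like $\xi/a$. The second
forces it to behave like a polynomial in $a$, by an argument of the type
introduced by Gowers \cite{Go}. To see this, apply Lemma \ref{l:CS} on the box
$|m|\le N$, $|a|\ll A$, with
$\Psi(m,a)=\epsilon_a\1_{\cA_h}(a)e(-\theta_a\cdot m)$ for suitable phases
$\epsilon_a$. For the $b_j$ take the $J=2^{\ell-2}$ functions
$\mathsf C^{|\omega|}f_1(m+a\,\omega\cdot h)$, which are invariant under the
subgroups $\{(-t\,\omega\cdot h,t):t\in\fo\}$. Each subgroup has $\asymp A^d$
points in $\cR-\cR$. After differencing, the sum over $m$ is a linear
exponential sum over a box. We conclude that for $\delta^{O(1)}A^{d(J+1)}$
tuples $(a,t_1,\dots,t_J)$, all the elements $a_\iota=a+\iota\cdot t$ with
$\iota\in\{0,1\}^J$ lie in $\cA_h$ and
\begin{equation}\label{poly}
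\Big\|\sum_\iota(-1)^{|\iota|}\theta_{a_\iota}\Big\|\le\delta^{-O(1)}/N.
\end{equation}
The polynomial
$q(a,t)=\big(\prod_\iota a_\iota\big)\sum_\iota(-1)^{|\iota|}a_\iota^{-1}$ is
not identically zero, because the sum has a pole along $a=0$. It therefore
vanishes for only $O(A^{dJ})$ of the tuples. We now fix $C_1$ so large that
some tuple satisfying \eqref{poly} has $q=q(a,t)\ne0$.

Multiplying \eqref{poly} by $\prod_\iota a_\iota$ and using \eqref{inverse}, we
get $\|q\xi\|\le A^{O(1)}/N$. Hence $\|qa\theta_a\|\le A^{O(1)}/N$ for
$a\in\cA_h$. The rational integer $|N_{k/\QQ}(qa)|\le A^{O(1)}$ is $qa$ times
an element of $\fo$ of size $A^{O(1)}$, so $\theta_a$ is major. Some single $a$
belongs to $\cA_h$ for $\delta^{O(1)}N^{d(\ell-2)}$ tuples $h$, and the tuples
$ah$ establish \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:count}]
Let $N$ be a large constant multiple of $\lceil T\rceil$, and let $Q$ be a
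small power of $N$. By \eqref{modelcount}, it suffices to replace the functions
$R_i^*$ by $R^\sharp_{i,Q}$ one at a time. All of them are $O(N^\eps)$, and the
congruence condition is an average of unimodular multiples of characters
$\psi$. By Theorem \ref{t:gowers}, we need only the generalised von Neumann
inequality
\[
\Lambda:=T^{-sd}\sum_{\bu\in T\fK}\psi(\bu)\prod_jF_j(f_j(\bu))
\ll\|F_i\|_{U^{r+2}}^{c}
\]
for each $i$ and for all $F_j$ that are bounded at scale $N$.

Choose $v_1,\dots,v_r\in\fo^s$ with $c_j=f_i(v_j)\ne0$ for all $j$ and
$f_j(v_j)=0$ for $j\ne i$. Lemma \ref{l:CS}, with $V_j=\fo v_j$, $b_i=1$ and
$b_j=F_j\circ f_j$ for $j\ne i$, gives
\[
|\Lambda|^{2^r}\ll\EE_{|t_1|,\dots,|t_r|\ll T}
\Big|T^{-sd}\sum_{\bu\in\Omega_t}F^t(f_i(\bu))\Big|,
\qquad F^t=\Delta_{c_1t_1,\dots,c_rt_r}F_i,
\]
with $\Omega_t$ convex. Fix all coordinates of $\bu$ except one that occurs in
$f_i$. For $0<\gamma\le1$, the range of that coordinate is a union of
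$O(\gamma^{-d})$ cubes and $O(\gamma T^d)$ further points. The indicator
function of a cube has Fourier transform $O(T^{d/4})$ in $L^{4/3}$, so by
H\"older's inequality the sum over each cube is $O(T^d\|F^t\|_{U^2})$. Thus
$|\Lambda|^{2^r}\ll\gamma+\gamma^{-d}\EE_t\|F^t\|_{U^2}$. By positivity,
$\EE_t\|F^t\|_{U^2}^4\ll\|F_i\|_{U^{r+2}}^{2^{r+2}}$. Optimising $\gamma$
completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BB} R. de la Bret\`eche and T.D. Browning, Binary linear forms as sums
of two squares. \emph{Compos. Math.} \textbf{144} (2008), 1375--1402.
\bibitem{bm} T.D. Browning and L. Matthiesen, Norm forms for arbitrary number
fields as products of linear polynomials. \texttt{arXiv:1307.7641}.
\bibitem{FHK} N. Frantzikinakis, B. Host and B. Kra, The polynomial
multidimensional Szemer\'edi theorem along shifted primes. \emph{Israel J.
Math.} \textbf{194} (2013), 331--348.
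\bibitem{Go} W.T. Gowers, A new proof of Szemer\'edi's theorem. \emph{Geom.
Funct. Anal.} \textbf{11} (2001), 465--588.
\bibitem{GT1} B.J. Green and T.C. Tao, The quantitative behaviour of polynomial
orbits on nilmanifolds. \emph{Annals of Math.} \textbf{175} (2012), 465--540.
\bibitem{GT2} B.J. Green and T.C. Tao, The M\"obius function is strongly
orthogonal to nilsequences. \emph{Annals of Math.} \textbf{175} (2012),
541--566.
\bibitem{GTZ} B.J. Green, T.C. Tao and T. Ziegler, An inverse theorem for the
Gowers $U^{s+1}[N]$-norm. \emph{Annals of Math.} \textbf{176} (2012),
1231--1372.
\bibitem{HW} Y. Harpaz and O. Wittenberg, On the fibration method for
zero-cycles and rational points. \emph{Annals of Math.} \textbf{183} (2016),
229--295.
\bibitem{HB} D.R. Heath-Brown, Linear relations amongst sums of two squares.
\emph{Number theory and algebraic geometry}, London Math. Soc. Lecture Note
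Ser. \textbf{303}, 133--176.
\bibitem{Kai} W. Kai, Linear patterns of prime elements in number fields.
\texttt{arXiv:2306.16983}.
\bibitem{Ka} I. K\'atai, A remark on a theorem of H. Daboussi. \emph{Acta Math.
Hungar.} \textbf{47} (1986), 223--225.
\bibitem{La} E. Landau, \"Uber Ideale und Primideale in Idealklassen.
\emph{Math. Z.} \textbf{2} (1918), 52--154.
\bibitem{LSS} J. Leng, A. Sah and M. Sawhney, Quasipolynomial bounds on the
inverse theorem for the Gowers $U^{s+1}[N]$-norm. \texttt{arXiv:2402.17994}.
\bibitem{MSTT} K. Matom\"aki, X. Shao, T. Tao and J. Ter\"av\"ainen, Higher
uniformity of arithmetic functions in short intervals I. All intervals.
\emph{Forum Math. Pi} \textbf{11} (2023), e29.
\bibitem{M} L. Matthiesen, On the square-free representation function of a norm
form and nilsequences. \emph{J. Inst. Math. Jussieu} \textbf{17} (2018),
107--135. References are to \texttt{arXiv:1409.5028}.
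\bibitem{PP} S. Peluse and S. Prendiville, Quantitative bounds in the nonlinear
Roth theorem. \emph{Invent. Math.} \textbf{238} (2024), 865--903.
\bibitem{SS} D. Schindler and A. Skorobogatov, Norms as products of linear
polynomials. \texttt{arXiv:1210.5727}.
\end{thebibliography}
\end{document}
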